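\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Chat}{\widehat{\mathbb{C}}}
\newcommand{\CQ}{\mathbb{Q}[i]}
\newcommand{\eps}{\varepsilon}
\newcommand{\Zin}{Z^{\mathrm{in}}}
\newcommand{\Zout}{Z^{\mathrm{out}}}

\title[A pointwise dichotomy for the independence polynomial]
{Bounded ratios, dense ratios and a pointwise dichotomy for approximating the independence polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
De Boer, Buys, Guerini, Peters and Regts showed that the zeros of independence polynomials of bounded degree graphs accumulate exactly where the occupation ratios are chaotic, and that approximation is hard on a dense subset of this locus.

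We prove a version of their theorem that holds at each individual non-real parameter and includes a converse, for every degree bound $\Delta\ge3$. The ratios are either bounded or dense. If they are bounded, then the free energy is a local quantity and has a polynomial time approximation scheme. If they are dense, then it is not local, and at Gaussian rational parameters it is NP-hard to approximate. No zero-free region joining the parameter to the origin is needed.
\end{abstract}
\maketitle

\section{Introduction}

For a graph $G$ with $|G|$ vertices, let
\[
Z_G(\lambda)=\sum_{I\text{ independent}}\lambda^{|I|}
\]
be its independence polynomial, the partition function of the hard-core model. We call $|G|^{-1}\log|Z_G(\lambda)|$ its \emph{free energy}. Throughout, $\Delta\ge3$ is fixed and all graphs are finite, simple and of maximum degree at most $\Delta$.

On the real line the complexity of approximating $Z_G(\lambda)$ is governed by the thresholds
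\[
\lambda^*=\frac{(\Delta-1)^{\Delta-1}}{\Delta^\Delta},\qquad
\lambda_c=\frac{(\Delta-1)^{\Delta-1}}{(\Delta-2)^\Delta}.
\]
There is a fully polynomial time approximation scheme (FPTAS) on $(-\lambda^*,\lambda_c)$ \cite{Weitz,HSV,PaR}. Outside the closure of this interval, approximation is NP-hard even within an exponential factor \cite{SlySun,GGS}.

In the complex plane, the interpolation method \cite{Bar,PaR} gives an FPTAS on the largest zero-free domain containing $0$. Bez\'akov\'a, Galanis, Goldberg and \v{S}tefankovi\v{c} \cite{BGGS} proved \#P-hardness at non-real parameters outside a cardioid-shaped region, which meets $\R$ in $[-\lambda^*,\lambda_c]$. This region does not mark the transition, since it contains zeros \cite{Buys,BBP}. De Boer, Buys, Guerini, Peters and Regts \cite{dB} then proved that the hard parameters are dense in the closure of the zeros.

Their theorem leaves two things open. It is a statement about closures, so it does not decide what happens at a given zero or at a given limit of zeros. It also has no converse, because interpolation from the origin cannot reach any other zero-free component. They conjecture that no other component exists.

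Our aim is to close both gaps for the problem of approximating the free energy, without using that conjecture.

\subsection{Occupation ratios}
For a rooted graph $(G,v)$, write $Z_G=\Zin_{G,v}+\Zout_{G,v}$, according to whether or not $v\in I$. The \emph{ratio} of $(G,v)$ is the rational function $R_{G,v}=\Zin_{G,v}/\Zout_{G,v}$. As in \cite{dB}, let $\mathcal Z_\Delta$ be the set of all zeros of the polynomials $Z_G$, let $\mathcal A_\Delta$ be the set of parameters at which the ratios do not form a normal family, and put
\[
\mathcal D_\Delta=\{\lambda: \text{the values $R_{G,v}(\lambda)$ with $\deg v\le1$ are dense in }\Chat\}.
\]
The set $\mathcal D_\Delta$ is open \cite[Corollary 6.3]{dB} and contains no real point. The main theorem of \cite{dB} reads
\begin{equation}\label{eq:old}
\overline{\mathcal Z_\Delta}=\mathcal A_\Delta=\overline{\mathcal D_\Delta}\subseteq\overline{\#\mathcal P_\Delta},
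\end{equation}
where $\#\mathcal P_\Delta$ consists of the $\lambda\in\CQ$ at which it is \#P-hard to approximate $|Z_G(\lambda)|$ within a constant factor. We compare $\mathcal D_\Delta$ with
\[
\mathcal B_\Delta=\{\lambda:\ \textstyle\sup_{(G,v)}|R_{G,v}(\lambda)|<\infty\}.
\]

Let $B_G(v,L)$ be the ball of radius $L$ around $v$, viewed as a rooted graph. We say that the free energy is \emph{local} at $\lambda$ if $\lambda\notin\mathcal Z_\Delta$ and, for each $\eps>0$, there are an integer $L$ and a real function $\varphi$ on isomorphism classes of rooted graphs such that
\begin{equation}\label{eq:local}
\Big|\log|Z_G(\lambda)|-\sum_{v}\varphi(B_G(v,L))\Big|\le\eps|G|\qquad\text{for all }G.
\end{equation}
A local free energy converges along every Benjamini--Schramm convergent sequence of graphs.

\subsection{Computational complexity}
For $\lambda\in\CQ$ and $\eps>0$ we study the following problem.
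\begin{itemize}
\item[\emph{Name}] Hard-CoreExp$(\lambda,\Delta,\eps)$
\item[\emph{Input}] A graph $G$ of maximum degree at most $\Delta$.
\item[\emph{Output}] A rational $N$ with $e^{-\eps|G|}N\le|Z_G(\lambda)|\le e^{\eps|G|}N$. Any output is accepted when $Z_G(\lambda)=0$.
\end{itemize}
Equivalently, we ask for the free energy up to an additive error $\eps$. Define
\[
\mathcal H_\Delta=\{\lambda\in\CQ:\ \text{Hard-CoreExp}(\lambda,\Delta,\eps)\text{ is NP-hard for some }\eps>0\}.
\]
Hardness is meant under polynomial time Turing reductions. The problem is trivial for large $\eps$, because non-zero values of $|Z_G(\lambda)|$ lie between $C^{-|G|}$ and $C^{|G|}$ for some $C=C(\lambda)$.

\subsection{Main result}
\begin{main}
Let $\Delta\ge3$ and $\lambda\in\C\setminus\R$. Exactly one of the following holds.
\begin{enumerate}
\item We have $\lambda\in\mathcal B_\Delta$, and the free energy is local at $\lambda$. If $\lambda\in\CQ$, then Hard-CoreExp$(\lambda,\Delta,\eps)$ has a deterministic polynomial time algorithm for every $\eps>0$.
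\item We have $\lambda\in\mathcal D_\Delta$, and the free energy is not local at $\lambda$. If $\lambda\in\CQ$, then Hard-CoreExp$(\lambda,\Delta,\eps)$ is NP-hard for some $\eps>0$.
\end{enumerate}
Consequently, unless $\mathrm P=\mathrm{NP}$,
\[
\mathcal H_\Delta\setminus\R=\mathcal D_\Delta\cap\CQ
\qquad\text{and}\qquad
\overline{\mathcal Z_\Delta}=\mathcal A_\Delta=\overline{\mathcal D_\Delta}=\overline{\mathcal H_\Delta}.
\]
\end{main}

In particular, every non-real zero belongs to $\mathcal D_\Delta$, and is therefore an interior point of $\overline{\mathcal Z_\Delta}$. Case (1) covers the non-real points of every component of $\C\setminus\overline{\mathcal Z_\Delta}$, as well as the non-real boundary points of $\overline{\mathcal Z_\Delta}$. The hardness in case (2) is new also outside the cardioid, where the factor obtained in \cite{BGGS} is $2^{|G|^{1-\eps}}$.

The algorithm in case (1) is not an FPTAS. We do not prove the connectedness conjecture of \cite{dB}, and we do not decide whether the inclusion in \eqref{eq:old}, which concerns constant factors, is an equality.

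\begin{remark}
Together with the results on the real line, the theorem classifies every $\lambda\in\CQ$. The endpoints $-\lambda^*$ and $\lambda_c$ are easy for every $\eps$. Indeed, $\lambda Z_G'/Z_G=\sum_vR_{G,v}/(1+R_{G,v})$, and each term has modulus at most $1$ on $(-\lambda^*,\infty)$ by the proof of \cite[Lemma 2.10]{dB}. So the free energy is uniformly Lipschitz up to the endpoints, and one can apply the FPTAS at a nearby parameter.
\end{remark}

\begin{remark}
Bencs, Buys and Peters \cite{BBP} proved a bounded-or-dense alternative for the limiting system $\Delta\to\infty$, where convex combinations are available. For real parameters, Galanis, Goldberg and \v{S}tefankovi\v{c} \cite{GGS} showed that a zero makes the ratios dense in $\R$. We use Weitz's method \cite{Weitz}, and the known principle that zero-freeness controls correlations through Cauchy estimates \cite{CLV,Regts}. The use of a random order to localize a greedy construction follows Nguyen and Onak \cite{NO}. The gadget in Lemma~\ref{lem:clone} is in the spirit of the parity gadgets of Cai, F\"urer and Immerman \cite{CFI}.
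\end{remark}

\medskip
\noindent{\bf Organization.}
Section 2 collects preliminaries. Section 3 shows that unbounded ratios are dense. Sections 4 and 5 treat cases (1) and (2) respectively, and the proof of the Main Theorem is completed at the end of Section 5.

\section{Preliminaries}

From now on $\lambda\in\C\setminus\R$ is fixed, and partition functions and ratios are evaluated at $\lambda$. We put $d=\Delta-1\ge2$ and $f_\mu(z)=\mu/(1+z)$. Constants may depend on $\lambda$ and $\Delta$.

\subsection{Ratios of graphs and trees}
Order the vertices of $G$, let $u_1,\dots,u_k$ be the neighbours of $v$, and let $G_i=G-v-u_1-\dots-u_{i-1}$. Telescoping gives the identity of rational functions
\begin{equation}\label{eq:rec}
R_{G,v}=\frac{\lambda}{\prod_{i=1}^k(1+R_{G_i,u_i})}.
\end{equation}
Let $T(G,v)$ be the tree with root $v$ whose subtrees below the root are the $T(G_i,u_i)$; see \cite{Weitz,Bencs}. It has maximum degree at most $\Delta$, and the same ratio and root degree as $(G,v)$. Its branches, by which we mean paths starting at the root, are paths in $G$. We also use that each $\lambda\in\mathcal Z_\Delta$ is a zero of $Z_T$ for some tree $T$ \cite{Bencs}, \cite[Lemma 2.3]{dB}.

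Call a rooted tree \emph{proper} if $(\Zin,\Zout)\ne(0,0)$. If the roots of $T$ and $T'$ are joined by an edge and the root of $T$ is kept, the new tree has
\begin{equation}\label{eq:join}
(\Zin,\Zout)=(\Zin_T\Zout_{T'},\ \Zout_TZ_{T'}).
\end{equation}
So if $T$ and $T'$ are proper, with ratios $\mu\in\C^*$ and $z\in\Chat$, then the new tree is proper and has ratio $f_\mu(z)$.

\subsection{Paths}
The map $f_\lambda$ is loxodromic, since $\operatorname{tr}^2f_\lambda=-1/\lambda$ is not real. Let $\beta$ be its attracting fixed point. As $\lambda=\beta(1+\beta)$, neither $\beta$ nor the multiplier $\xi=-\beta/(1+\beta)$ is real. Put $b_j=f_\lambda^j(0)$. For $j\ge1$ this is the ratio of the path with $j$ vertices rooted at an end, and these numbers are distinct and lie in $\C^*$.

\begin{lemma}\label{lem:spiral}
Every open disk whose closure contains $\beta$ contains infinitely many $b_j$.
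\end{lemma}
\begin{proof}
We have $b_j-\beta\sim C\xi^j$ with $C\ne0$. Since $\xi\notin\R$, every open half circle contains an accumulation point of the directions of $b_j-\beta$.
\end{proof}

\subsection{Exponential precision}
We use the following result in Section 5.

\begin{theorem}[{\cite[Lemmas 6.1, 6.2 and 6.7]{dB}}]\label{thm:fast}
Let $D$ be a dense subset of $\C^*$ consisting of ratios of trees with root degree at most $1$. There is a finite set $F\subseteq D\cup\{\lambda\}$ with the following property. For $|P|\le3$ and $k\ge1$ there are $w_1,\dots,w_K\in F$, with $K=O(k)$ and $w_K=\lambda$, such that
\[
|f_{w_K}\circ\dots\circ f_{w_1}(0)-P|<2^{-k}.
\]
If $\lambda,P\in\CQ$, they can be found in time polynomial in $k$ and the bit size of $P$.
\end{theorem}

\section{Unbounded ratios are dense}

Let $S\subseteq\Chat$ be the closure of the set consisting of $0$ and the ratios of proper trees with root degree at most $d$.

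\begin{theorem}\label{thm:dense}
If $\lambda\notin\mathcal B_\Delta$, then $S=\Chat$. Hence the ratios of proper trees with root degree at most $1$ are dense, and $\lambda\in\mathcal D_\Delta$.
\end{theorem}

The second assertion follows from the first by adding a new root, which applies $f_\lambda$. The idea for the first is that near $-1$ the recursion magnifies the shape of $S$ and turns it into affine maps preserving $S$.

\subsection{A criterion for density}
Let $\Gamma$ be the set of M\"obius maps $g$ with $g(S)\subseteq S$. It is a closed subsemigroup of the M\"obius group. By \eqref{eq:join} and $d\ge2$, it contains $f_\mu$ for all $\mu\in f_\lambda(S)\cap\C^*$.

Let $\Sigma$ be the set of limits in $\C^*$ of quotients $(1+w_n)/(1+z_n)$, where $z_n,w_n\in S\setminus\{-1\}$ tend to $-1$. It is closed under inversion, and contains $1$ if it is non-empty. For such a limit $a$, put $\mu_n=f_\lambda(z_n)$ and $\nu_n=f_\lambda(w_n)$. Then
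\[
f_{\mu_n}\circ f_{\nu_n}(z)=\frac{\mu_n(1+z)}{1+z+\nu_n}\longrightarrow a(1+z).
\]
Therefore
\begin{equation}\label{eq:affine}
z\mapsto a(1+z)\quad\text{belongs to $\Gamma$ for every }a\in\Sigma.
\end{equation}

\begin{lemma}\label{lem:criterion}
If $\Sigma$ is infinite and not contained in $\R$, then $S=\Chat$.
\end{lemma}
\begin{proof}
Let $M$ be the closed additive semigroup of those $t$ for which $z\mapsto z+t$ lies in $\Gamma$. It contains $0$ and $1$. Composing the maps \eqref{eq:affine} for $a^{-1}$ and $a$, with a translation in between, gives
\begin{equation}\label{eq:M}
1+a+at\in M\qquad(a\in\Sigma,\ t\in M).
\end{equation}

Fix a non-real $a\in\Sigma$. By iteration, $M$ contains $na^k+c_k$ for all integers $n,k\ge0$, with $c_k$ independent of $n$. Finitely many powers of $a$ positively span $\C$. Taking $n$ large, we find $t_1,\dots,t_l\in M$ that positively span $\C$.

Given $t\in M$, write $-t=\sum\alpha_it_i$ with $\alpha_i\ge0$. By Dirichlet's theorem there are integers $N\ge1$ and $n_i\ge0$ with all $|N\alpha_i-n_i|$ arbitrarily small. The elements $(N-1)t+\sum n_it_i$ of $M$ then approach $-t$. Thus $M$ is a group, and \eqref{eq:M} shows that it is invariant under multiplication by $\Sigma$.

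In particular $\Sigma\subseteq M$. Infinitely many points of $\Sigma$ lie in the closed unit disk, so $M$ is not discrete and contains a real line through $0$. It also contains the image of that line under multiplication by $a$. Hence $M=\C$, and $0\in S$ gives $S=\Chat$.
\end{proof}

\begin{prop}\label{prop:zero}
If $\lambda\in\mathcal Z_\Delta$, then $S=\Chat$.
\end{prop}
\begin{proof}
Take a smallest tree $T$ with $Z_T=0$, and a leaf $v$. Then $Z_{T-v}\neq0$ and $R_{T,v}=-1$, so $-1\in f_\lambda(S)$. The map $f_{-1}$ has order three, so it and its inverse belong to $\Gamma$.

By Lemma~\ref{lem:spiral} there is $j\ge1$ such that $\mu=b_j$ has modulus different from $1$. We have $f_\mu\circ f_{-1}^{-1}(z)=-\mu z$, so $s_n=(-\mu)^nz\in S$ for each $z\in S\cap\C^*$. Now
\[
1+f_{-1}(s_n)=\frac{s_n}{1+s_n},\qquad 1+f_{-1}^{-1}(s_n)=-\frac1{s_n}.
\]
Use the first formula if $|\mu|<1$ and the second if $|\mu|>1$. In both cases $\Sigma$ contains all quotients of elements of $S\cap\C^*$. These include the infinitely many numbers $b_1/b_i$, among them $b_1/b_2=1+\lambda$. Lemma~\ref{lem:criterion} applies.
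\end{proof}

\subsection{Approximate zeros}
For the rest of this section assume that $\lambda\notin\mathcal B_\Delta\cup\mathcal Z_\Delta$ and, for a contradiction, that $S\ne\Chat$. All trees are then proper, with ratios in $\C\setminus\{0,-1\}$. By \eqref{eq:rec} there are trees with root degree at most $d$ whose ratios $R_n$ tend to $-1$.

Consider any tree with root degree at most $d$ and ratio $R$. Add \emph{empty} leaves, with value $0$, until each original vertex has exactly $d$ children. The value $z_u$ of an original vertex $u$ is the ratio of the subtree rooted at $u$. Let $g_u$ be the M\"obius map expressing the value at the root as a function of the value at $u$.

The subtree at $u$ may be deleted, or replaced by any tree with root degree at most $d$, so $g_u\in\Gamma$. If $u$ is a child of $w$, then $g_u(S)\subseteq g_w(S)$ and $g_u(\infty)=g_w(0)$. Moreover $g_u(0)$ is finite. It equals $R$ if $u$ is empty, and $0$ if $u$ is the root.

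\begin{lemma}\label{lem:sector}
The set $S$ contains an open sector $K$ with vertex $0$.
\end{lemma}
\begin{proof}
Since $1\in\Sigma$, the set $S$ contains all integers $k\ge0$. Hence it contains $\mu_n/(1+k)$, where $\mu_n=f_\lambda(R_n)\to\infty$. Along a subsequence the directions of $\mu_n$ converge, so $S$ contains a closed ray $J$ from $0$ to $\infty$. If $u$ is a child of $w$, then $g_u(J)$ is a path in $S$ from $g_u(0)$ to $g_w(0)$. Going from an empty leaf to the root, we obtain a path in $S$ from $R_n$ to $0$.

Fix $t>1$. Apply $z\mapsto(1+z)/(1+R_n)$ to this path, and stop it when its modulus first equals $t$ or $1/t$. A subsequence of the stopped paths converges in the Hausdorff metric to a continuum in $\Sigma$, which contains $1$ and a point of modulus $t^{\pm1}$. So $\Sigma$ is infinite, and by Lemma~\ref{lem:criterion} it is real. The continuum therefore contains $t$ or $1/t$, and so $\Sigma\supseteq(0,\infty)$.

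By \eqref{eq:affine}, $S$ contains $s(1+t(1+\lambda))$ for all $s,t>0$. These points fill a sector.
\end{proof}

We next show that $S$ is uniformly two-dimensional at all scales.

\begin{lemma}\label{lem:fat}
There is $\kappa>0$ with the following property. If $R$ is the ratio of a tree with root degree at most $d$, and $0<r<|R|$, then there is a holomorphic function $E$ on the unit disk $\D$ such that
\[
R+E(\D)\subseteq S,\qquad |E|\le3r,\qquad |E'(0)|\ge\kappa r.
\]
\end{lemma}
\begin{proof}
Put $e_u=g_u(0)-R$ and $X_u=g_u(S)-R$. Call a vertex $u$ with parent $w$ \emph{$s$-long} if $|e_u|\le s$ and $|e_u-e_w|\ge s/4$.

\emph{Step 1: long vertices.} Let $u$ be $s$-long. The set $g_u(K)-R$ consists of the points $e_u+(e_u-e_w)\sigma/(1-\sigma)$, where $\sigma$ ranges over a rotated copy of $K$. Choose $\sigma_0$ on the axis of this copy with $|\sigma_0|=s/(16|e_u-e_w|)\le1/4$. Substitute $\sigma=\sigma_0(1+\alpha\zeta)$ for $\zeta\in\D$, where $\alpha\in(0,1)$ is small in terms of the angle of $K$. With $\kappa_0=\alpha/25$, we obtain
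\begin{equation}\label{eq:long}
E:\D\to X_u,\qquad |E|\le2s,\qquad|E'(0)|\ge\kappa_0s.
\end{equation}

\emph{Step 2: active vertices.} Let $r_k=2^{-k}r$. A vertex of depth $k$ is \emph{terminal} if it or one of its descendants is $r_k$-long. A vertex is \emph{active} if neither it nor any of its ancestors is terminal. We claim that
\begin{equation}\label{eq:active}
|e_u|\ge(2/3)^kr\qquad\text{for active $u$ of depth $k$.}
\end{equation}
This holds at the root. Suppose it holds for the parent $w$ of $u$ but fails for $u$. Let $j\le k$ be maximal with $r_j\ge|e_u|$. Then $r_j\le\max(2|e_u|,r_k)\le2(2/3)^kr$, whereas $|e_u-e_w|\ge\frac12(2/3)^kr$. So $u$ is $r_j$-long, and the vertex of depth $j$ on the branch to $u$ is terminal. This contradiction proves \eqref{eq:active}. In particular, active vertices are not empty.

\emph{Step 3: merging two children.} Let $w$ be active of depth $k\ge1$, with parent $w'$, and put $p=1/e_w$ and $q=1/e_{w'}$. The M\"obius map $\tau\mapsto E=g_w(\tau z_w)-R$ sends $1,0,\infty$ to $0,e_w,e_{w'}$. Its inverse is therefore $\tau=(1-pE)/(1-qE)$.

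Changing the value at a child of $w$ multiplies $z_w$ by some factor $\tau$, and simultaneous changes at two children $u_1,u_2$ multiply $z_w$ by the product of their factors. So if $E_i\in X_{u_i}$ and $|pE_i|,|qE_i|<1$ for $i=1,2$, then
\begin{equation}\label{eq:merge}
E=\frac{E_1+E_2-(p+q)E_1E_2}{1-pqE_1E_2}\in X_w.
\end{equation}
If $|E_i|\le3r_{k+1}$, then \eqref{eq:active} gives $|pE_i|,|qE_i|\le\frac32(3/4)^k$. For large $k$ it follows, with absolute implied constants, that
\begin{equation}\label{eq:error}
E=E_1+E_2+O((3/4)^kr_k),\qquad \partial E/\partial E_i=1+O((3/4)^k).
\end{equation}

\emph{Step 4: induction.} Let $\delta_k=C\sum_{j\ge k}(3/4)^j$ for a large absolute constant $C$, and fix $k_0\ge1$ with $\delta_{k_0}\le1/2$. For each vertex $u$ of depth $k\ge k_0$ whose proper ancestors are all active, we construct a holomorphic map
\[
E_u:\D\to X_u,\qquad|E_u|\le(2+\delta_k)r_k,\qquad|E_u'(0)|\ge(1-\delta_k)\kappa_0r_k.
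\]
We work upwards from the leaves. For terminal $u$ use \eqref{eq:long}. For active $u$, insert the maps of two children in \eqref{eq:merge}, after rotating their variables so that both contributions to $E_u'(0)$ have the same argument. The bounds follow from \eqref{eq:error} and $2r_{k+1}=r_k$.

Finally, descend from the root until reaching a terminal vertex or depth $k_0$. The map at that vertex proves the lemma with $\kappa=2^{-k_0-1}\kappa_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
By Proposition~\ref{prop:zero} we may work under the assumptions of this subsection. Lemma~\ref{lem:fat}, applied to $R_n$ with $r=|1+R_n|$, gives functions $E_n$. A subsequence of $(1+R_n+E_n)/(1+R_n)$ converges to a non-constant holomorphic function on $\D$, whose non-zero values belong to $\Sigma$. So $\Sigma$ has interior, and Lemma~\ref{lem:criterion} contradicts $S\ne\Chat$.
\end{proof}

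\section{Boundedness implies locality}

\begin{theorem}\label{thm:local}
If $\lambda\in\mathcal B_\Delta\setminus\R$, then the free energy is local at $\lambda$.
\end{theorem}

We have no zero-free neighbourhood of $\lambda$ to work with. Instead, we show that the activities of pendant vertices can be varied in a disk around $\beta$. This forces correlation decay in graphs that have such vertices near every point. Any graph can be brought into that form at a small cost in free energy.

Assume $\lambda\in\mathcal B_\Delta$ throughout this section. By Proposition~\ref{prop:zero}, $\lambda\notin\mathcal Z_\Delta$. Since $f_\lambda(S)$ is bounded, there is $m\in(0,1]$ with $|1+z|\ge m$ for all $z\in S$.

\subsection{A zero-free disk for marked leaves}
A \emph{marked graph} is a graph in which some pairwise non-adjacent vertices $\ell$ of degree at most one are marked, and have activities $x_\ell$. The other vertices are \emph{ordinary} and have activity $\lambda$. A \emph{marked tree} is a rooted tree of this kind in which each vertex has at most $d$ children, and marked vertices have none. Its \emph{values} are $z_\ell=x_\ell$ at marked vertices, and $z_u=\lambda/\prod_{u'}(1+z_{u'})$ at ordinary vertices, where $u'$ runs over the children of $u$. The value of the tree is the value at its root.

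\begin{prop}\label{prop:disk}
There is $0<\delta<|\beta|/2$ such that, whenever $|x_\ell-\beta|<\delta$ for all $\ell$, all values of a marked tree are finite and satisfy $|1+z|\ge m$.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:spiral} and compactness, we can choose $\delta<\min(m^2,|\beta|)/2$ so that each open disk of radius $m^2/4$ meeting $\{|x-\beta|<\delta\}$ contains some $b_j$.

We use induction on the number of marks, the case of no marks being the definition of $m$. It suffices to consider the root. Fix a marked leaf $\ell$. The subtrees hanging off the branch to $\ell$ have fewer marks. So, as a function of $x=x_\ell$, the root value is a M\"obius map $g=f_{\mu_1}\circ\dots\circ f_{\mu_k}$ with $k\ge0$ and $\mu_i\in\C^*$. Let
\[
\Omega=\{x\in\Chat:|1+g(x)|<m\}.
\]
This is an open disk on the sphere. Replacing $\ell$ by a path lowers the number of marks, so $\Omega$ contains no $b_j$.

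The identity $f_\mu^{-1}(-1-z)=-1-f_\mu(z)$ shows that $\Omega$ contains
\[
g^{-1}(-1)=-1-y,\qquad\text{where }y=f_{\mu_k}\circ\dots\circ f_{\mu_1}(0).
\]
If $k\ge1$, then $y$ is the value of the tree obtained by deleting $\ell$ and moving the root to its parent. If $k=0$, then $y=0$. In either case $\lambda/((1+y)(1+b_j))$ is also the value of a tree with fewer marks. By induction,
\[
|1+y+b_{j+1}|=|1+y|\cdot\Big|1+\frac{\lambda}{(1+y)(1+b_j)}\Big|\ge m^2.
\]
Letting $j\to\infty$, we see that $-1-y$ is at distance at least $m^2$ from $\beta$.

Suppose that some $x$ with $|x-\beta|<\delta$ lies in $\Omega$. Then $\Omega$ has diameter greater than $m^2/2$, so $x$ lies in an open disk of radius $m^2/4$ contained in $\Omega$. That disk contains some $b_j$, a contradiction.
\end{proof}

It follows that there is $c\in(0,1)$ such that all these values satisfy
\begin{equation}\label{eq:c}
c\le|z|\le1/c,\qquad c\le|1+z|\le1/c.
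\end{equation}

From now on all marks have activity $\beta$, unless stated otherwise. Then $Z_H\ne0$ for every marked graph $H$, by induction on $|H|$. This is known if $H$ has no marks, and an isolated mark contributes the factor $1+\beta$. If a mark $\ell$ has a neighbour $u$, then
\begin{equation}\label{eq:leaf}
\frac{Z_H}{Z_{H-\ell}}=1+\frac{\beta}{1+R_{H-\ell,u}}=1+\frac{\lambda}{(1+\beta)(1+R_{H-\ell,u})},
\end{equation}
and the last fraction is the value of a marked tree. In particular, \eqref{eq:rec} and the tree $T(H,v)$ are available at every ordinary vertex $v$ of $H$.

\subsection{Decay of correlations}
Fix an integer $r\ge0$. A vertex of a marked tree is \emph{anchored} if it is marked or has a marked descendant within distance $r$. Let $\Pi_k$ be the set of anchored vertices with exactly $k$ anchored proper ancestors.

\begin{prop}\label{prop:decay}
There are $C_r>0$ and $\theta_r<1$ such that, in any marked tree, replacing the subtree at each vertex of $\Pi_k$ by a marked leaf changes the root value by at most $C_r\theta_r^k$.
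\end{prop}
\begin{proof}
Let $o$ be the root, and put
\[
a_u=\Big|\frac{\partial\log z_o}{\partial\log z_u}\Big|=\prod_{w}\Big|\frac{z_w}{1+z_w}\Big|,
\]
where $w$ runs over the branch to $u$, excluding $o$. By Proposition~\ref{prop:disk}, $z_o$ is holomorphic and bounded by $1/c$ on the polydisk $|x_\ell-\beta|<\delta$. Apply Cauchy's estimate on the disk $x_\ell=\beta+\omega_\ell\zeta$, $|\zeta|<\delta$, where the unit numbers $\omega_\ell$ align the partial derivatives. This gives $\sum_\ell a_\ell\le c^{-3}\delta^{-1}$.

If $\ell$ anchors $u$, then $a_u\le c^{-2r}a_\ell$, and each $\ell$ anchors at most $r+1$ vertices. Hence
\[
\sum_{u\text{ anchored}}a_u\le M_r:=(r+1)c^{-2r-3}\delta^{-1}.
\]
Let $U_k=\sum_{j\ge k}\sum_{u\in\Pi_j}a_u$. Applying the last bound to the subtrees at $\Pi_k$ yields $U_k\le M_r(U_k-U_{k+1})$. Thus, in every marked tree,
\begin{equation}\label{eq:tail}
U_k\le M_r\theta_r^k,\qquad\theta_r=1-1/M_r.
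\end{equation}

Now fix the tree and its set $\Pi=\Pi_k$. For $J\subseteq\Pi$, let $z(J)$ and $a_u(J)$ refer to the tree in which only the subtrees at $J$ have been replaced. A surviving vertex that loses a marked descendant gains one that is at least as close. So each $u\in\Pi$ stays anchored and keeps at least $k$ anchored proper ancestors. By \eqref{eq:tail},
\[
\sum_{u\in\Pi}a_u(J)\le M_r\theta_r^k\qquad\text{for every }J.
\]

Every M\"obius map satisfies $(g(x)-g(x'))^2=g'(x)g'(x')(x-x')^2$. Write $a_u^+=a_u(J\cup\{u\})$ and $a_u^-=a_u(J\setminus\{u\})$. With \eqref{eq:c} we get, for $0<t<1$,
\[
|z(J\cup\{u\})-z(J\setminus\{u\})|\le2c^{-3}\sqrt{a_u^+a_u^-}
\le\frac{ta_u^++(1-t)a_u^-}{c^3\sqrt{t(1-t)}}.
\]
Let $J$ contain each element of $\Pi$ independently with probability $t$. The derivative of $\mathbb E\,z(J)$ in $t$ is $\sum_u\mathbb E[z(J\cup\{u\})-z(J\setminus\{u\})]$. Its modulus is therefore at most
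\[
\frac{\mathbb E\sum_{u\in\Pi}a_u(J)}{c^3\sqrt{t(1-t)}}\le\frac{M_r\theta_r^k}{c^3\sqrt{t(1-t)}}.
\]
Integrating over $(0,1)$ proves the claim with $C_r=\pi c^{-3}M_r$.
\end{proof}

The recursion \eqref{eq:rec} deletes vertices, and may cut a branch off from nearby marks. However, each mark is still reachable when the branch first approaches it, and this suffices.

\begin{lemma}\label{lem:ball}
For all $r,q$ and $\eta>0$ there is $L$ with the following property. Let $H$ be a marked graph in which all but at most $q$ vertices lie within distance $r$ of a mark. Let $u$ be an ordinary vertex of degree at most $d$. Then $|R_{H,u}-R_{B_H(u,L),u}|\le\eta$.
\end{lemma}
\begin{proof}
Consider a branch $v_0,\dots,v_n$ of $T(H,u)$, and a mark $\ell$ within distance $r$ of it in $H$. Let $i$ be the first index with $\operatorname{dist}_H(v_i,\ell)\le r$. The vertices deleted before reaching $v_i$ are the earlier $v_j$ and some of their neighbours. All of them are at distance at least $r$ from $\ell$. So a shortest path from $v_i$ to $\ell$ survives. Since it has no chords, it is a descending path in the tree. Hence $v_i$ is anchored.

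Balls of radius $r$ have at most $b=\Delta^{r+1}$ vertices. The branch therefore comes within distance $r$ of at least $(n-q)/b$ marks, and contains at least $(n-q)/b^2$ anchored vertices.

Choose $k$ with $2C_r\theta_r^k\le\eta$, and then $L$ with $(L-r-q)/b^2>k$. The trees of $H$ and $B_H(u,L)$ agree up to depth $L$, so they have the same anchored vertices up to depth $L-r$. Each branch of length $L-r$ meets $\Pi_k$. The replacement in Proposition~\ref{prop:decay} thus turns both trees into the same tree.
\end{proof}

\subsection{Inserting marks}
Let $G$ be an unmarked graph and $A\subseteq V(G)$. Form $G^A$ by deleting $A$ and attaching a marked leaf to $u\notin A$ for each edge between $u$ and $A$. For $v\notin A$ put
\[
\Theta(A,v)=\log|Z_{G^A}|-\log|Z_{G^{A\cup\{v\}}}|.
\]
Suppose that $v$ has $t$ neighbours in $A$, and neighbours $u_1,\dots,u_s$ outside $A$. Let $H_0$ be $G^A$ without $v$ and its $t$ marked leaves, and let $H_i$ be $H_{i-1}$ with a marked leaf attached to $u_i$. Then $H_s=G^{A\cup\{v\}}$, so \eqref{eq:leaf} gives
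\begin{equation}\label{eq:theta}
\Theta(A,v)=t\log|1+\beta|+\log|1+R_{G^A,v}|-\sum_{i=1}^s\log\Big|1+\frac{\beta}{1+R_{H_{i-1},u_i}}\Big|.
\end{equation}
By \eqref{eq:c}, all terms except $\log|1+R_{G^A,v}|$ are uniformly bounded, and that term is bounded above. A lower bound needs an argument, because $v$ may have degree $\Delta$. Let $\rho(A,v)$ be the least depth of a vertex of degree less than $\Delta$ in $T(G^A,v)$.

\begin{lemma}\label{lem:lower}
We have $|1+R_{G^A,v}|\ge c^{2\rho(A,v)+1}$.
\end{lemma}
\begin{proof}
Let $T=T(G^A,v)$, and let $w_0$ be a vertex realizing $\rho(A,v)$. If $w_0$ is marked, replace it by an ordinary vertex with one marked child. This changes no ratio at the existing ordinary vertices, since $f_\lambda(\beta)=\beta$. By \eqref{eq:c}, $|1+R_{T,w_0}|\ge c$.

Removing an edge $uw$ between ordinary vertices leaves two marked trees, with values $z$ at $u$ and $y$ at $w$. Then $R_{T,u}=z/(1+y)$ and $R_{T,w}=y/(1+z)$, so
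\[
\Big|\frac{1+R_{T,u}}{1+R_{T,w}}\Big|=\Big|\frac{1+z}{1+y}\Big|\ge c^2.
\]
Multiply these inequalities along the branch to $w_0$.
\end{proof}

\begin{lemma}\label{lem:cost}
There is a constant $C$ such that, for all $G$ and $A$,
\[
\big|\log|Z_G|-\log|Z_{G^A}|\big|\le C\sqrt{|A|\,|G|}.
\]
\end{lemma}
\begin{proof}
Order $A$. For $v\in A$, let $A_v$ be the set of its predecessors and put $\rho_v=\rho(A_v,v)$. By \eqref{eq:theta} and Lemma~\ref{lem:lower}, the difference is $O(\sum_{v\in A}(1+\rho_v))$.

Suppose that $\rho_v>2k$. Up to depth $2k$, every vertex of $T(G^{A_v},v)$ then has degree $\Delta$, so none of its neighbours was lost in the recursion. Hence every non-backtracking walk from $v$ of length at most $2k$ is a path of ordinary vertices of degree $\Delta$. It follows that $v$ is at distance more than $2k$ from $A_v$. It also follows that the non-backtracking walks of length $k$ have distinct endpoints, so $|B_G(v,k)|\ge2^k$.

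The balls $B_G(v,k)$ with $\rho_v>2k$ are thus disjoint, and their number is at most
\[
\min(|A|,2^{-k}|G|)\le2^{-k/2}\sqrt{|A|\,|G|}.
\]
Summing over $k\ge0$ gives $\sum_v\rho_v\le7\sqrt{|A|\,|G|}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Fix $\eps>0$, and an integer $r$ with $C\sqrt{2/r}\le\eps/2$, where $C$ is as in Lemma~\ref{lem:cost}. It suffices to prove \eqref{eq:local} for connected $G$, and we will take $L>r$. If $|G|\le r$, each ball is all of $G$ and we set $\varphi=|G|^{-1}\log|Z_G|$. So assume $|G|>r$.

Order the vertices uniformly at random. Let $A_0$ be the set of vertices that come first in their ball of radius $2r$. The balls of radius $r$ around these vertices are disjoint and have more than $r$ vertices, so $|A_0|\le|G|/r$. For an integer $s$, let $A$ consist of $A_0$ and all vertices at distance more than $r'=2rs$ from $A_0$.

A vertex of $A\setminus A_0$ starts a decreasing sequence of $s+1$ vertices with consecutive distances at most $2r$. This has probability at most $\Delta^{(2r+1)s}/(s+1)!$, which is less than $1/r$ for a suitable $s=s(r)$. So $\mathbb E|A|\le2|G|/r$, and Lemma~\ref{lem:cost} and Jensen's inequality give
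\begin{equation}\label{eq:half}
\big|\log|Z_G|-\mathbb E\log|Z_{G^A}|\big|\le\eps|G|/2.
\end{equation}
Every vertex lies within distance $r'$ of $A$. Membership of $A$ is determined by the order within distance $r'+2r$.

For $v\notin A$, let $A_v$ now consist of $A$ and all predecessors of $v$. Since $G^{V(G)}$ is empty,
\[
\log|Z_{G^A}|=\sum_{v\notin A}\Theta(A_v,v).
\]
Every vertex of $G^{A_v}$ is within distance $r'$ of a mark. In particular $\rho(A_v,v)\le r'$, so the arguments of the logarithms in \eqref{eq:theta} are bounded away from zero in terms of $r'$.

Expand $R_{G^{A_v},v}$ once by \eqref{eq:rec}. Each ratio that now occurs in \eqref{eq:theta} either equals $\beta$ or has an ordinary root of degree at most $d$. Its graph arises from $G^{A_v}$ by deleting $v$ and some of its neighbours, and adding marked leaves. So Lemma~\ref{lem:ball} applies, with $r'$ in place of $r$ and $q=\Delta^{r'+2}$.

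Therefore, for some $L$ independent of $G$, the number $\Theta(A_v,v)$ is within $\eps/2$ of a quantity determined by the ordered ball $B_G(v,L)$. Set this quantity equal to $0$ when $v\in A$, and let $\varphi$ be its average over all orders of the ball. Together with \eqref{eq:half}, this proves \eqref{eq:local}.
\end{proof}

\section{Density implies NP-hardness within an exponential factor}

\begin{theorem}\label{thm:hard}
Let $\lambda\in\mathcal D_\Delta$. Then the free energy is not local at $\lambda$. If $\lambda\in\CQ$, then $\lambda\in\mathcal H_\Delta$.
\end{theorem}

Since $\lambda\notin\mathcal B_\Delta$, Theorem~\ref{thm:dense} allows us to apply Theorem~\ref{thm:fast} to the finite non-zero ratios of proper trees with root degree at most $1$. By \eqref{eq:join}, the trees built from these are proper. So for $|P|\le3$ and $k\ge1$ there is a tree $T$ with root $v$ such that
\begin{equation}\label{eq:gadget}
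|T|=O(k),\qquad\deg v\le1,\qquad\Zout_{T,v}\ne0,\qquad|R_{T,v}-P|<2^{-k}.
\end{equation}
If $\lambda,P\in\CQ$, we can compute $T$ and $\Zout_{T,v}$ in polynomial time.

Such a tree gains a number of digits proportional to its size. To obtain an exponential gap, the reduction should use only a bounded number of them, and everything else must be exact.

\subsection{Signed edges}
Write $\sigma_v\in\{0,1\}$ for the occupation of $v$, and $\bar v=1-\sigma_v$. An ordinary edge $uv$ contributes the factor $1-\sigma_u\sigma_v$ to the partition function. We temporarily also allow \emph{signed edges} $u\to v$, which contribute the factor
\[
s(u,v)=\sigma_u-\sigma_v.
\]
They count towards the degrees of their ends. The key fact is that one signed edge can simulate two.

\begin{lemma}\label{lem:clone}
In a graph of maximum degree at most $3$, any two signed edges can be replaced by a gadget with ten new vertices of activity $\lambda$ and one signed edge. The maximum degree stays at most $3$, and the partition function is multiplied by $-\lambda^4$.
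\end{lemma}
\begin{proof}
Remove the signed edges $x\to x'$ and $y\to y'$. Add vertices $m_1,\dots,m_4$ and $a,a',g,g',h,h'$, with adjacencies
\begin{gather*}
a\sim m_1,m_2,\qquad g\sim m_1,m_3,x,\qquad h\sim m_1,m_4,y,\\
a'\sim m_3,m_4,\qquad g'\sim m_2,m_4,x',\qquad h'\sim m_2,m_3,y',
\end{gather*}
and the signed edge $a\to a'$. Summing over $a,a'$ and the $m_i$ gives
\[
\lambda(1+\lambda\bar g\bar h')(1+\lambda\bar g'\bar h)-\lambda(1+\lambda\bar g\bar h)(1+\lambda\bar g'\bar h')
=-\lambda^2s(g,g')s(h,h').
\]
Summing over $g,g'$ turns $s(g,g')$ into $\lambda(\bar x-\bar x')=-\lambda s(x,x')$. The same computation applies to $h,h'$.
\end{proof}

\begin{lemma}\label{lem:path}
A signed edge $u\to v$ can be replaced, without changing the partition function, by a path $u,w_1,\dots,w_5,v$ whose inner vertices have activities
\[
\mu^*=(\tfrac12,-2,-1,-2,-\tfrac12).
\]
\end{lemma}
\begin{proof}
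For activities $\mu_1,\dots,\mu_5$, the sum over the inner vertices equals
\[
(1+\mu_2)(1+\mu_4)+\mu_3+\mu_1(1+\mu_3+\mu_4)\bar u+\mu_5(1+\mu_2+\mu_3)\bar v+\mu_1\mu_5(1+\mu_3)\bar u\bar v.
\]
At $\mu^*$ this is $\bar v-\bar u=s(u,v)$.
\end{proof}

\subsection{The reduction}
\begin{prop}\label{prop:sat}
Given a 3-CNF formula with $n$ variables and $N$ satisfying assignments, one can construct in polynomial time a graph $G_0$ of maximum degree $3$, without signed edges, with six special vertices of degree $2$, such that the following holds. If the special vertices have activities $(\mu,\nu)\in\C^5\times\C$ and all others have activity $\lambda$, then the partition function $Q(\mu,\nu)$ satisfies
\[
Q(\mu^*,\nu)=\pm\lambda^h(N+2^n\nu/\lambda),
\]
where $1\le h\le|G_0|$, and neither $h$ nor the sign depends on $\nu$.
\end{prop}
\begin{proof}
Suppose there are $t\ge1$ clauses, each with three literals. Add a new variable $y$ as a fourth literal to every clause. The new formula has $N$ solutions with $y$ false, and $2^n$ with $y$ true.

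For each variable take a directed cycle of $8t$ signed edges. Only the two alternating configurations have non-zero weight, and both have weight $\lambda^{4t}$. Odd vertices represent the variable and even vertices its negation, a literal being true when its vertices are occupied.

For each clause take a directed path of signed edges on eight vertices. Join its four odd vertices, by ordinary edges, to unused cycle vertices representing the four literals. Occupying the even vertices of the path has weight $\lambda^4$. Occupying the odd ones has weight $-\lambda^4$, and is allowed precisely when all four literals are false. The clause thus contributes $\lambda^4$ if it is satisfied, and $0$ otherwise.

Give activity $\nu$ to an unused odd vertex on the cycle of $y$. The partition function is now a power of $\lambda$ times $N+2^n\nu/\lambda$. Apply Lemma~\ref{lem:clone} until one signed edge remains, and remove that edge by Lemma~\ref{lem:path}.
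\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Suppose the free energy is local, and take $P=-1$ in \eqref{eq:gadget}. Then $|Z_T/Z_{T-v}|<2^{-k}$. On the other hand, the sums in \eqref{eq:local} for $T$ and $T-v$ differ by an amount bounded in terms of $\eps$ alone. Hence $k\log2\le2\eps|T|+O_\eps(1)$. Since $|T|=O(k)$, this fails for small $\eps$ and large $k$.

Now let $\lambda\in\CQ$. Given a formula, take $G_0$ from Proposition~\ref{prop:sat} and put $n_0=|G_0|$. There is a constant $C\ge2$ such that $|\lambda|^h,|\lambda|^{h-1}\ge C^{-n_0}$, and such that $Q$ and $\partial Q/\partial\nu$ are $C^{n_0}$-Lipschitz for the maximum norm on the polydisk of radius $3$. Let $k$ be a constant multiple of $n_0$ with $7C^{n_0}\le2^{k/4}$.

Use \eqref{eq:gadget} to obtain five trees whose vector of ratios $\mu$ is within $2^{-k}$ of $\mu^*$. Obtain three more trees, with ratios $\nu_j$ within $2^{-k}$ of $3j\cdot2^{-k}$ for $j=0,1,2$. The $\nu_j$ are distinct. Let $G^{(j)}$ be the graph obtained by identifying the special vertices of $G_0$ with the roots of the first five trees and of the tree for $\nu_j$. It has maximum degree at most $\Delta$, and
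\[
|G^{(j)}|=O(k),\qquad Z_{G^{(j)}}(\lambda)=W_j\,Q(\mu,\nu_j).
\]
Here $W_j\ne0$ is the product of the six known numbers $\Zout$.

The Lipschitz bound shows that $Q(\mu,\nu_j)$ is within $2^{-3k/4}$ of $\pm\lambda^hN$. Consequently
\[
|Q(\mu,\nu_j)|\le2^{-3k/4}\ \text{ if }N=0,\qquad
|Q(\mu,\nu_j)|\ge2^{-k/4}\ \text{ if }N\ge1.
\]
Moreover, $Q(\mu,\cdot)$ is affine, and its slope is within $2^{-3k/4}$ of $\pm\lambda^{h-1}2^n$, hence non-zero. So at most one of the three partition functions vanishes.

Choose $\eps>0$, depending only on $\lambda$ and $\Delta$, such that $e^{\eps|G^{(j)}|}\le2^{k/8}$. Query an oracle for Hard-CoreExp$(\lambda,\Delta,\eps)$ on the three graphs. At least two answers are accurate within this factor. The formula is therefore satisfiable if and only if at least two answers exceed the corresponding thresholds $2^{-k/2}|W_j|$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
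The sets $\mathcal B_\Delta$ and $\mathcal D_\Delta$ are disjoint, and they cover $\C\setminus\R$ by Theorem~\ref{thm:dense}. Case (2) is Theorem~\ref{thm:hard}.

In case (1), Theorem~\ref{thm:local} gives locality. Given $\eps$, take $L$ and $\varphi$ satisfying \eqref{eq:local} with $\eps/2$. There are finitely many balls $B$ of radius $L$. For each, fix a positive rational $\psi(B)$ with $|\log\psi(B)-\varphi(B)|\le\eps/2$. The algorithm outputs $\prod_v\psi(B_G(v,L))$.

Assume finally that $\mathrm P\ne\mathrm{NP}$. The two cases give $\mathcal H_\Delta\setminus\R=\mathcal D_\Delta\cap\CQ$. Since $\mathcal D_\Delta$ is open, $\overline{\mathcal D_\Delta}\subseteq\overline{\mathcal H_\Delta}$. Real points of $\mathcal H_\Delta$ lie outside $(-\lambda^*,\lambda_c)$, where an FPTAS exists. They are therefore limits of non-real points of $\CQ$ outside the cardioid, and those belong to $\mathcal D_\Delta$ by \cite[Proposition 6]{BGGS}. Thus $\overline{\mathcal H_\Delta}=\overline{\mathcal D_\Delta}$, and \eqref{eq:old} supplies the remaining equalities.
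\end{proof}

\end{document}
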